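\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=7cc]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\baire}{\mathcal{N}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\eL}{\mathbf{L}}
\newcommand{\Ve}{\mathbf{V}}
\newcommand{\UP}{\mathsf{UP}}
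\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\code}{\mathsf{cd}}
\DeclareMathOperator{\decode}{\mathsf{dc}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\spn}{span}

\title{Unique witnesses and uniform projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\bS^1_{n+1}$-uniformization makes every $\bS^1_{n+1}$ set the projection of a uniform $\bP^1_n$ set. If every real has a sharp, then every $\bD^1_3$ set is the projection of a uniform $\bP^1_2$ set, and the same holds for all $\bS^1_3$ sets exactly when $\bD^1_2$-determinacy fails. Under this assumption a $\bS^1_3$ MAD family therefore yields a $\bP^1_2$ one. In $\ZFC$, a $\bS^1_2$ Hamel basis yields a co-analytic one.
\end{abstract}

\maketitle

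\section{Introduction}

\paragraph{A}
In his monograph \cite{luzin}, N.~Luzin raised the problem of whether a projective set can always be obtained by projecting a uniform set of the preceding class.

\medskip

Write $\baire=\omega^\omega$. A set $U\subseteq X\times\baire$, where $X$ is a Polish space, is \emph{uniform} if each of its vertical sections has at most one point. Its projection to $X$ is denoted by $\proj(U)$. For $n\geq1$, call $A\subseteq X$ a \emph{uniform $\bP^1_n$ projection} if $A=\proj(U)$ for some uniform $\bP^1_n$ set $U$. Thus membership in $A$ is attested by a $\bP^1_n$ condition with a unique witness. Let $\UP_n$ be the statement that every $\bS^1_{n+1}$ set is a uniform $\bP^1_n$ projection.

Kond\^o's theorem gives $\UP_1$. Kanovei and Lyubetsky \cite{kl1,kl2} proved that $\UP_n$ holds for all $n$ if $\Ve=\eL$, and that it consistently fails for all $n\geq 2$. Recently Fischer, Khomskii, Li and Millhouse \cite{fklm} studied $\UP_n$ under the name \emph{functional projection}. They showed that under Projective Determinacy it holds just for odd $n$, and that in $\eL[U]$ it holds for all $n$. They also derived $\UP_n$ for $n\geq k+1$ from a $\bS^1_k$-good well-ordering of the reals of length $\omega_1$.

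\medskip

That general theorem misses the two lowest levels at which a good well-ordering could help, namely $n=k-1$ and $n=k$. We show that it holds at these levels too, and that neither a well-ordering nor the Continuum Hypothesis is needed.

\begin{theorem}\label{t.unif}
Let $n\geq1$. If $\bS^1_{n+1}$-uniformization holds, then so does $\UP_n$.
\end{theorem}

Note that $\bP^1_n$-uniformization may well fail here; for $n=2$ it always does.

Our main application settles the first case of Luzin's problem that $\ZFC$ leaves undecided, in every universe whose reals are closed under sharps.

\begin{theorem}\label{t.main}
Suppose every real has a sharp. Then every $\bD^1_3$ set is a uniform $\bP^1_2$ projection. Moreover, the following are equivalent:
\begin{enumerate}[(1)]
\item $\bD^1_2$-determinacy fails.
\item $\bS^1_3$-uniformization holds.
\item Every $\bS^1_3$ set is a uniform $\bP^1_2$ projection.
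\end{enumerate}
\end{theorem}

Since $\bD^1_2$-determinacy implies that every real has a sharp, we obtain a characterization of this axiom.

\begin{corollary}\label{c.det}
$\bD^1_2$-determinacy holds if and only if every real has a sharp and $\UP_2$ fails.
\end{corollary}

Unique witnesses are what one needs in order to lower the complexity of a maximal combinatorial object. T\"ornquist \cite{tornquist} used Kond\^o's theorem to turn a $\bS^1_2$ MAD family into a $\bP^1_1$ one, and many similar \emph{complexity reductions} have followed. (Our MAD families are infinite.) Whether they persist at higher levels is recorded as an open question in \cite{fklm}. At the first open level, sharps give a positive answer.

\begin{corollary}\label{c.reduction}
Suppose every real has a sharp.
\begin{enumerate}[(a)]
\item If there is a $\bS^1_3$ MAD family, there is a $\bP^1_2$ MAD family.
\item If there is a $\bS^1_3$ maximal independent family, there is a $\bP^1_2$ one.
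\item If all $\bP^1_2$ sets have the perfect set property, then so do all $\bS^1_3$ sets.
\end{enumerate}
\end{corollary}

Theorem~\ref{t.unif} also decides $\UP_m$ for every $m$ in each of the canonical models $M_n$ with $n$ Woodin cardinals; see \S\ref{s.models}. Finally, we add Hamel bases of $\reals$ over $\rats$ to the reductions at the classical level. They are absent from the list in \cite{fklm}.

\begin{theorem}\label{t.hamel}
If there is a $\bS^1_2$ Hamel basis, there is a $\bP^1_1$ Hamel basis.
\end{theorem}

Schilhan \cite{schilhan} found a $\Delta^1_2$ Hamel basis in the iterated Sacks extension of $\eL$. Hence a co-analytic Hamel basis is consistent with $2^{\aleph_0}=\aleph_2$.

\medskip

\paragraph{B}
The idea behind Theorem~\ref{t.unif} comes from Fischer, Schrittesser and Weinert \cite{fsw}. To build a $\bP^1_2$ MAD family under the Bounded Proper Forcing Axiom ($\BPFA$), they attach to each stage of their construction a \emph{minimal local witness}. This is an infinite sequence of reals in which each term certifies that the preceding terms were chosen minimally. No single term is visibly unique, but the whole sequence is. We observe that the device does not depend on minimality, on localization, or on the level of the hierarchy. It works for any selection whose graph is as simple as the statements it provides witnesses for. Moschovakis's representation of $\bD^1_{2k+1}$ sets under determinacy (Fact~\ref{f.mosch}) is an older relative.

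The implication from (1) to (2) in Theorem~\ref{t.main} rests on the correctness theorems for the core model due to Steel \cite{steel-cmip} and Steel and Welch \cite{steel-welch}. We claim no novelty for this use of them: Steel applied correctness to $\Sigma^1_3$-separation in a similar way, and Hjorth \cite{hjorth} applied it to $\bP^1_2$ Wadge degrees. Coding a witness into the object it certifies goes back to Miller \cite{miller}, who obtained a co-analytic Hamel basis in $\eL$. The coding for MAD families is a variant of T\"ornquist's.

We do not decide whether Corollary~\ref{c.reduction} holds without sharps, and we do not obtain the analogue of Theorem~\ref{t.main} at higher levels.

\medskip

\paragraph{C}
In \S\ref{s.mice} we derive $\bS^1_3$-uniformization from sharps and a failure of determinacy. In \S\ref{s.coding} we show how to code unique witnesses into MAD families and Hamel bases. The results stated above are proved in \S\ref{s.proof}, and \S\ref{s.questions} lists some questions.

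\section{A well-ordering which reaches enough witnesses}\label{s.mice}

By an inner model we mean a transitive proper class model of $\ZFC$. We need the following theorem of Woodin.

\begin{fact}[see \cite{kw}]\label{f.woodin}
$\bD^1_2$-determinacy holds if and only if every real belongs to an inner model with a Woodin cardinal.
\end{fact}

Fine structure enters only through the next definition and fact.

\begin{definition}
Let $x$ be a real. An \emph{$x$-mouse} is a countable, sound, $1$-small premouse over $x$ which projects to $\omega$ and is $\Pi^1_2$-iterable in the sense of \cite{steel-pwim}. We write $<_M$ for the order of constructibility of such a structure $M$.
\end{definition}

The relation ``$m$ codes an $x$-mouse'' is $\Pi^1_2$ in $m$ and $x$. By Shoenfield's theorem it is absolute to inner models. From $m$ one can read off, in a $\Delta^1_1$ way, an enumeration of the reals of the coded mouse $M$ and the order $<_M$ on them.

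\begin{fact}\label{f.core}
Let $x$ be a real which belongs to no inner model with a Woodin cardinal.
\begin{enumerate}[(a)]
\item Of any two $x$-mice, one is an initial segment of the other. In particular, the order of constructibility of one end-extends that of the other \cite{steel-pwim,steel-cmip}.
\item If there are two measurable cardinals, then every non-empty $\Pi^1_2(x)$ subset of $\baire$ has an element which belongs to an $x$-mouse \cite[Theorem~7.9]{steel-cmip}.
\item The conclusion of (b) also holds if every real has a sharp and $x$ belongs to no inner model with a strong cardinal \cite{steel-welch}.
\end{enumerate}
\end{fact}

Item (a) is the comparison lemma; under the hypothesis on $x$, $\Pi^1_2$-iterability amounts to iterability. Items (b) and (c) are the relativizations to $x$ of the theorems that the core model is $\Sigma^1_3$-correct. Indeed, correctness puts an element of the given set into $K(x)$, and each real of $K(x)$ lies in a level of $K(x)$ which is an $x$-mouse.

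Neither (b) nor (c) applies to every universe closed under sharps. But as we are free to add a real parameter, they suffice between them.

\begin{lemma}\label{l.cone}
Suppose every real has a sharp and $\bD^1_2$-determinacy fails. Then there is a real $r$ such that for all $x\geq_T r$:
\begin{enumerate}[(i)]
\item $x$ belongs to no inner model with a Woodin cardinal;
\item every non-empty $\Pi^1_2(x)$ subset of $\baire$ has an element which belongs to an $x$-mouse.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fact~\ref{f.woodin}, fix a real $r_0$ which belongs to no inner model with a Woodin cardinal. Then (i) holds for all $x\geq_T r_0$.

Suppose first that some real $r_1$ belongs to no inner model with two measurable cardinals, and let $r=r_0\oplus r_1$. A strong cardinal is a limit of measurable cardinals. So no $x\geq_T r$ belongs to an inner model with a strong cardinal, and (ii) follows from Fact~\ref{f.core}(c).

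Suppose now that every real belongs to an inner model with two measurable cardinals, and let $r=r_0$. Given $x\geq_T r$ and a $\Pi^1_2(x)$ set $B$ with an element $w$, choose such an inner model $N$ containing $x\oplus w$. By Shoenfield's theorem, $N$ satisfies that $B$ is non-empty. Inner models of $N$ are inner models of $\Ve$, so (i) holds in $N$. Applying Fact~\ref{f.core}(b) inside $N$, we find $y,m\in N$ such that
\[
N\vDash\text{``}y\in B\text{, and $m$ codes an $x$-mouse containing $y$''}.
\]
This statement is $\Pi^1_2$, and so it is true in $\Ve$.
\end{proof}

\begin{lemma}\label{l.unif}
If every real has a sharp and $\bD^1_2$-determinacy fails, then $\bS^1_3$-uniformization holds.
\end{lemma}

\begin{proof}
Take $r$ as in Lemma~\ref{l.cone}. Let $P\subseteq\baire^2$ be $\Pi^1_2(a)$, where we may assume $a\geq_T r$. Declare $\sigma(u)=y$ if and only if there is a $(u\oplus a)$-mouse $M$ such that
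\[
y\in M,\qquad P(u,y),\qquad\text{and}\qquad \neg P(u,y')\text{ for all $y'\in\baire\cap M$ with }y'<_My.
\]
Given a code for $M$, the last clause is a $\Sigma^1_2(a)$ condition preceded by a number quantifier. So the relation $\sigma(u)=y$ is $\Sigma^1_3(a)$.

By Lemma~\ref{l.cone}(i) and Fact~\ref{f.core}(a), there is at most one such $y$ for each $u$. If the section $P_u$ is non-empty, it meets some $(u\oplus a)$-mouse $M$ by Lemma~\ref{l.cone}(ii), and the $<_M$-least element of $P_u\cap M$ is such a $y$. Thus $\sigma$ uniformizes $P$.

Finally, a $\bS^1_3$ relation has the form $(\exists w)\,P(u,y\oplus w)$ with $P$ in $\bP^1_2$. It is uniformized by the first component of the function just constructed.
\end{proof}

When determinacy does hold, we shall use the following classical results.

\begin{fact}[see {\cite[\S\S 6C, 6E, 6G]{moschovakis}}]\label{f.mosch}
Let $k\geq1$ and assume $\bD^1_{2k}$-determinacy.
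\begin{enumerate}[(a)]
\item A set is $\bD^1_{2k+1}$ if and only if it is the image of a $\bP^1_{2k}$ subset of $\baire$ under a continuous map which is injective on that subset.
\item $\bP^1_{2k+1}$-uniformization holds.
\item Every $\bS^1_{2k+1}$ set has the perfect set property.
\end{enumerate}
\end{fact}

If $f$ is continuous and injective on $B$, then $\{(f(z),z):z\in B\}$ is uniform. Conversely, the projection map is injective on any uniform set. So (a) says that the uniform $\bP^1_{2k}$ projections are exactly the $\bD^1_{2k+1}$ sets.

\section{Coding unique witnesses}\label{s.coding}

For $n\geq1$ the class $\bP^1_n$ is invariant under Borel isomorphisms. We may therefore take witnesses in $2^\omega$ or in $\baire^\omega$ instead of $\baire$, and in proving $\UP_n$ we may assume $X=\baire$.

\begin{lemma}[after \cite{tornquist}]\label{l.mad}
If some MAD family is a uniform $\bP^1_n$ projection, there is a $\bP^1_n$ MAD family.
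\end{lemma}

\begin{proof}
Let $\mathcal A=\proj(U)$ be MAD, where $U\subseteq[\omega]^\omega\times2^\omega$ is uniform and $\bP^1_n$. For $a\in[\omega]^\omega$ with increasing enumeration $\la a(k):k\in\omega\ra$ and for $z\in2^\omega$, put
\[
g(a,z)=\{(z(k),a(k)):k\in\omega\}\subseteq2\times\omega.
\]
Writing $z^*(k)=1-z(k)$, the sets $g(a,z)$ and $g(a,z^*)$ partition $2\times a$. Let
\[
\mathcal B=\{g(a,z):U(a,z)\text{ or }U(a,z^*)\}.
\]
Since $g$ is a Borel injection, $\mathcal B$ is $\bP^1_n$.

As $U$ is uniform, each $a\in\mathcal A$ contributes exactly two members to $\mathcal B$, and these are disjoint. Members arising from different $a$ are almost disjoint because $\mathcal A$ is. If $y\subseteq2\times\omega$ is infinite, then its projection to $\omega$ has infinite intersection with some $a\in\mathcal A$. Hence $y$ has infinite intersection with one of the two pieces of $2\times a$. So $\mathcal B$ is a MAD family on $2\times\omega$.
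\end{proof}

For Hamel bases we code by translating. Let $\lVert x\rVert$ denote the distance from $x\in\reals$ to the nearest integer.

\begin{lemma}\label{l.translate}
Let $P\subseteq\reals$ be perfect and linearly independent over $\rats$. There are Borel functions $\code\colon\reals\times2^\omega\to P$ and $\decode\colon\reals\to2^\omega$ such that
\[
\decode\big(h+\code(h,w)\big)=w\qquad\text{for all $h\in\reals$ and $w\in2^\omega$.}
\]
\end{lemma}

\begin{proof}
We choose reals $t_k$ and compact intervals $I_s$, for $s\in4^{<\omega}$, whose interiors meet $P$. We arrange that for $s\in4^k$ and $j<4$, the interval $I_{s^\frown j}$ is contained in $I_s$, has length at most $2^{-k}$, and satisfies
\begin{equation}\label{e.phase}
\lVert t_ky-j/4\rVert<1/16\qquad\text{for all }y\in I_{s^\frown j}.
\end{equation}
Suppose $I_s$ is given for all $s\in4^k$. As $P$ is perfect, we can pick pairwise distinct points $p_{s,j}\in P$, for $s\in 4^k$ and $j<4$, with $p_{s,j}$ interior to $I_s$. These points are linearly independent over $\rats$. So Kronecker's theorem gives $t_k\in\reals$ with $\lVert t_kp_{s,j}-j/4\rVert<1/32$ for all $s$ and $j$. Let $I_{s^\frown j}$ be a sufficiently small interval around $p_{s,j}$.

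Put $\decode(x)(k)=0$ if the fractional part of $t_kx$ is less than $1/2$, and $\decode(x)(k)=1$ otherwise. Given $h$ and $w$, let $j_k$ be the least $j<4$ such that
\[
\Big\lVert t_kh+\frac j4-\frac{2w(k)+1}4\Big\rVert\leq\frac18.
\]
Let $\code(h,w)$ be the unique point of $\bigcap_kI_{\la j_0,\dots,j_k\ra}$. It lies in $P$, since $P$ is closed.

By \eqref{e.phase}, the number $t_k(h+\code(h,w))$ is within $3/16$ of $(2w(k)+1)/4$ modulo $1$. Its fractional part thus lies strictly between $w(k)/2$ and $(w(k)+1)/2$, as required.
\end{proof}

\begin{lemma}\label{l.hamel}
If some Hamel basis contains a perfect set and is a uniform $\bP^1_n$ projection, there is a $\bP^1_n$ Hamel basis.
\end{lemma}

\begin{proof}
Let $H=\proj(U)$ be such a basis, with $U\subseteq\reals\times2^\omega$ uniform and $\bP^1_n$, and let $P\subseteq H$ be perfect. Take $\code$ and $\decode$ from Lemma~\ref{l.translate}, and fix a Borel bijection $e\colon\reals\times2^\omega\to2^\omega$. For $h\in H\setminus P$, let $z_h$ be the unique $z$ with $U(h,z)$, and put $p_h=\code(h,e(h,z_h))\in P$. Let
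\[
B=P\cup\{h+p_h:h\in H\setminus P\}.
\]
The $\rats$-linear map which fixes $P$ pointwise and sends $h\in H\setminus P$ to $h+p_h$ is invertible; its inverse fixes $P$ and sends $h$ to $h-p_h$. So $B$ is a Hamel basis.

Given $x\in\reals$, let $(h,z)=e^{-1}(\decode(x))$. By Lemma~\ref{l.translate}, $x\in B$ if and only if
\[
x\in P\quad\text{or}\quad\big(h\notin P,\ \ U(h,z),\ \text{ and }\ x=h+\code(h,\decode(x))\big).
\]
Since $h$ and $z$ are Borel functions of $x$, this condition is $\bP^1_n$.
\end{proof}

\begin{remark}\label{r.greedy}
By a theorem of von Neumann there is a compact perfect $P\subseteq\reals$ which is linearly independent over $\rats$. For any well-ordering $\prec$ of $\reals$, the set
\[
H_\prec=P\cup\big\{x:x\notin\spn_{\rats}(P\cup\{y:y\prec x\})\big\}
\]
is a Hamel basis containing $P$. It spans $\reals$ by induction along $\prec$, and one sees that it is independent by considering the $\prec$-largest element outside $P$ in a putative relation. For each $l$, the relation $x\in\spn_\rats(P\cup\{y_1,\dots,y_l\})$ is Borel. Hence $H_\prec$ is $\bS^1_k$ whenever $\prec$ is $\bS^1_k$-good. By this we mean that $\prec$ has length $\omega_1$ and that ``$z$ enumerates the predecessors of $x$'' is $\bS^1_k$.
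\end{remark}

\section{Proof of the main theorems}\label{s.proof}

\subsection{Self-certifying witnesses}

We prove Theorem~\ref{t.unif} in an effective form.

\begin{theorem}\label{t.better}
Let $n\geq1$ and let $a$ be a real. Suppose each $\Pi^1_n$ subset of $\baire^2$ is uniformized by a function with $\Sigma^1_{n+1}(a)$ graph. Then for all $p\geq_Ta$, every $\Sigma^1_{n+1}(p)$ subset of $\baire$ is the projection of a uniform $\Pi^1_n(p)$ set.
\end{theorem}

There are only countably many $\Pi^1_n$ sets. So $\bS^1_{n+1}$-uniformization implies the hypothesis for some $a$, and Theorem~\ref{t.unif} follows.

Let us explain the difficulty. If $A=\proj(P)$, uniformization selects a witness $z_0$ for each $x\in A$. But the assertion that $z_0$ is the selected witness is itself only $\Sigma^1_{n+1}$, so it needs a witness $z_1$. The assertion that $z_1$ is the selected witness for \emph{that} needs a witness $z_2$, and so on. As in \cite{fsw}, we do not try to end this regress. We take all of it as the witness.

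\begin{convention}\label{n.W}
Let $G\subseteq\omega\times\baire^2$ be a $\Pi^1_n$ set whose sections $G_e$ are all the $\Pi^1_n$ subsets of $\baire^2$. Put
\[
W=\{(\la e\ra^\frown v,y):G(e,v,y)\}\qquad\text{and}\qquad C=\proj(W).
\]
\end{convention}

The set $W$ is $\Pi^1_n$. If $B\subseteq\baire$ is $\Sigma^1_{n+1}(p)$, there is $e$ such that $x\in B$ if and only if $(\exists y)\,G(e,p\oplus x,y)$. Hence $B$ is the preimage of $C$ under the total $p$-recursive map $x\mapsto\la e\ra^\frown(p\oplus x)$. By pairing, $\Sigma^1_{n+1}(p)$ subsets of $\baire^2$ are likewise preimages of $C$ under total $p$-recursive maps.

\begin{proof}[Proof of Theorems~\ref{t.unif} and~\ref{t.better}]
Let $p\geq_Ta$ and let $A\subseteq\baire$ be $\Sigma^1_{n+1}(p)$. Fix a function $\sigma\colon C\to\baire$ which uniformizes $W$ and has a $\Sigma^1_{n+1}(a)$ graph. Choose total $p$-recursive maps $s\colon\baire\to\baire$ and $t\colon\baire^2\to\baire$ such that
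\begin{align}
x\in A&\iff s(x)\in C,\label{e.s}\\
u\in C\text{ and }\sigma(u)=y&\iff t(u,y)\in C.\label{e.t}
\end{align}
For $x\in\baire$ and $\bar z=\la z_k:k\in\omega\ra\in\baire^\omega$, define
\[
u_0=s(x),\qquad u_{k+1}=t(u_k,z_k).
\]
Observe that $u_k$ depends only on $x$ and $z_0,\dots,z_{k-1}$. We call $\bar z$ a \emph{self-certifying witness} for $x$ if
\begin{equation}\label{e.witness}
(\forall k\in\omega)\;W(u_k,z_k).
\end{equation}
Let $U$ be the set of pairs $(x,\bar z)$ satisfying \eqref{e.witness}. The map $(k,x,\bar z)\mapsto(u_k,z_k)$ is recursive in $p$, and $\Pi^1_n(p)$ is closed under number quantification. So $U$ is $\Pi^1_n(p)$.

\begin{claim}\label{c.exists}
Every $x\in A$ has a self-certifying witness.
\end{claim}
\begin{proof}
By \eqref{e.s} we have $u_0\in C$. Given $u_k\in C$, let $z_k=\sigma(u_k)$. Then $W(u_k,z_k)$ holds, and $u_{k+1}\in C$ by \eqref{e.t}, so the recursion continues.
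\renewcommand{\qedsymbol}{{\tiny Claim \ref{c.exists}.} $\Box$}
\end{proof}

\begin{claim}\label{c.unique}
If $\bar z$ is a self-certifying witness for $x$, then $x\in A$ and $\bar z$ is the sequence constructed in Claim~\ref{c.exists}.
\end{claim}
\begin{proof}
From $W(u_0,z_0)$ we get $s(x)\in C$, and so $x\in A$. For each $k$, from $W(u_{k+1},z_{k+1})$ we get $t(u_k,z_k)\in C$. By \eqref{e.t} this means that $z_k=\sigma(u_k)$. Since $u_k$ is determined by $x$ and $z_0,\dots,z_{k-1}$, the claim follows by induction on $k$.
\renewcommand{\qedsymbol}{{\tiny Claim \ref{c.unique}.} $\Box$}
\end{proof}

Thus $U$ is uniform and $\proj(U)=A$. A recursive homeomorphism between $\baire^\omega$ and $\baire$ turns $U$ into a subset of $\baire^2$.
\renewcommand{\qedsymbol}{{\tiny Theorems \ref{t.unif} \& \ref{t.better}.} $\Box$}
\end{proof}

Applying the theorem to the graph of a uniformizing function, we see that $\bS^1_{n+1}$-uniformization is just $\bP^1_n$-uniformization with an auxiliary coordinate.

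\begin{corollary}
$\bS^1_{n+1}$-uniformization is equivalent to the following statement. For each $\bP^1_n$ set $P\subseteq\baire^2$ there is a $\bP^1_n$ set $Q\subseteq P\times\baire$ such that for every $x\in\proj(P)$ there is exactly one pair $(y,z)$ with $Q(x,y,z)$.
\end{corollary}

\begin{proof}
Given uniformization, let $f\subseteq P$ be a uniformizing function with $\bS^1_{n+1}$ graph. Let $Q$ be a uniform $\bP^1_n$ set which projects to this graph. Conversely, $(\exists z)\,Q(x,y,z)$ uniformizes $P$, and one passes to $\bS^1_{n+1}$ relations as at the end of the proof of Lemma~\ref{l.unif}.
\end{proof}

\subsection{The third level}

\begin{proof}[Proof of Theorem~\ref{t.main}]
That (1) implies (2) is Lemma~\ref{l.unif}, and that (2) implies (3) is Theorem~\ref{t.unif}. If $\bD^1_2$-determinacy holds, then every uniform $\bP^1_2$ projection is $\bD^1_3$ by Fact~\ref{f.mosch}(a). As some $\bS^1_3$ set is not $\bD^1_3$, (3) then fails. Hence (3) implies (1).

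Now let $A$ be $\bD^1_3$. If $\bD^1_2$-determinacy holds, $A$ is a uniform $\bP^1_2$ projection by Fact~\ref{f.mosch}(a). If it fails, the same is true by (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.reduction}]
(a) Let $\mathcal A$ be a $\bS^1_3$ MAD family. By maximality, an infinite set $x$ is in $\mathcal A$ if and only if
\[
(\forall y)\;\big(y\in\mathcal A\Rightarrow y=x\text{ or $x\cap y$ is finite}\big).
\]
So $\mathcal A$ is $\bD^1_3$. By Theorem~\ref{t.main} it is a uniform $\bP^1_2$ projection, and Lemma~\ref{l.mad} applies.

(b) Let $\mathcal I$ be a $\bS^1_3$ maximal independent family. Then $x\in\mathcal I$ if and only if $F\cup\{x\}$ is independent for every finite $F\subseteq\mathcal I$. So $\mathcal I$ is $\bD^1_3$, and hence a uniform $\bP^1_2$ projection. The coding of Brendle, Fischer and Khomskii \cite{bfk} turns any maximal independent family which is a uniform $\bP^1_n$ projection into a $\bP^1_n$ one; see \cite[\S3]{fklm}.

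(c) If $\bD^1_2$-determinacy holds, use Fact~\ref{f.mosch}(c). Otherwise, an uncountable $\bS^1_3$ set $A$ is the projection of a uniform $\bP^1_2$ set $U$. As $U$ is uncountable, it contains a copy of the Cantor set. The projection map is continuous and injective on this copy, so $A$ contains a copy as well.
\end{proof}

\subsection{Hamel bases}

\begin{proof}[Proof of Theorem~\ref{t.hamel}]
Let $H$ be a $\Sigma^1_2(r)$ Hamel basis. If $H\not\subseteq\eL[r]$, then $H$ contains a perfect set by the Mansfield--Solovay theorem \cite[Chapter~25]{jech}. If $H\subseteq\eL[r]$, then $\reals\subseteq\eL[r]$, because $H$ spans $\reals$. In that case the reals have a $\bS^1_2$-good well-ordering, and we replace $H$ by the basis from Remark~\ref{r.greedy}.

Either way we have a $\bS^1_2$ Hamel basis containing a perfect set. It is a uniform $\bP^1_1$ projection by Kond\^o's theorem, so Lemma~\ref{l.hamel} applies.
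\end{proof}

\subsection{Canonical models and forcing axioms}\label{s.models}

A $\bS^1_k$-good well-ordering yields $\bS^1_m$-uniformization for all $m\geq k$, by Addison's argument \cite[\S5A]{moschovakis}. By Theorem~\ref{t.unif} it therefore yields $\UP_n$ for all $n\geq k-1$, provided $k\geq2$. This contains the results for $\eL$ and $\eL[U]$ quoted in the introduction, and it gives the full picture in the models $M_n$.

\begin{corollary}
Let $n\geq1$ and suppose $M_n^\#$ exists. In $M_n$, the statement $\UP_m$ holds if and only if $m$ is odd or $m>n$. Moreover, $M_n$ has a $\bP^1_{n+1}$ MAD family and a $\bP^1_{n+1}$ Hamel basis.
\end{corollary}

\begin{proof}
Work in $M_n$. There the reals have a $\bS^1_{n+2}$-good well-ordering \cite{steel-pwim}, and $\bP^1_n$-determinacy holds (see \cite{msw}). The well-ordering gives $\UP_m$ for $m>n$. For odd $m\leq n$, $\UP_m$ follows from Kond\^o's theorem or from Fact~\ref{f.mosch}(b). For even $m\leq n$ it fails by Fact~\ref{f.mosch}(a).

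The usual recursion along the well-ordering produces a $\bS^1_{n+2}$ MAD family. Remark~\ref{r.greedy} gives a $\bS^1_{n+2}$ Hamel basis containing a perfect set. Now apply $\UP_{n+1}$ and Lemmas~\ref{l.mad} and~\ref{l.hamel}.
\end{proof}

Theorem~\ref{t.unif} is equally applicable when the continuum is large. For instance, Hoffelner \cite{hoffelner} has a model of $\MA+2^{\aleph_0}=\aleph_3$ in which $\bS^1_n$-uniformization holds for all $n\geq2$. In this model $\UP_n$ holds for every $n$. We end by returning to the setting of \cite{fsw}.

\begin{corollary}
Suppose $\BPFA$ holds and $\omega_1=\omega_1^{\eL[r]}$ for some real $r$. Then $\UP_2$ holds, and there is a $\bP^1_2$ Hamel basis.
\end{corollary}

\begin{proof}
Say that a relation is $\bS_1$ if it is $\Sigma_1$-definable over $H(\omega_2)$ with a parameter contained in $\omega_1$. We use two known consequences of the hypothesis. First, there is a well-ordering $\prec$ of the reals for which the relation $I=\{y':y'\prec y\}$ is $\bS_1$; this is due to Caicedo and Veli\v{c}kovi\'c, see \cite[\S2]{fsw}. Second, every $\bS_1$ relation on reals is $\bS^1_3$; see \cite{cf} and \cite[\S3]{fsw}.

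If $P$ is $\bP^1_2$, then both $P$ and its complement are $\bS_1$, by Shoenfield's theorem. So ``$y$ is $\prec$-least with $P(x,y)$'' is $\bS_1$, and hence $\bS^1_3$. This gives $\bS^1_3$-uniformization, and $\UP_2$ follows from Theorem~\ref{t.unif}. The basis $H_\prec$ from Remark~\ref{r.greedy} is also $\bS_1$, so Lemma~\ref{l.hamel} applies to it.
\end{proof}

\section{Questions}\label{s.questions}

Theorem~\ref{t.unif} and Fact~\ref{f.mosch} are available at all levels. The one part of the proof of Theorem~\ref{t.main} that is tied to the third level is Lemma~\ref{l.unif}.

\begin{question}
Let $k\geq2$. Does $\bP^1_{2k-1}$-determinacy imply that every $\bD^1_{2k+1}$ set is a uniform $\bP^1_{2k}$ projection?
\end{question}

The parameter $r$ in Lemma~\ref{l.cone} prevents us from drawing lightface conclusions.

\begin{question}
Suppose every real has a sharp. Is every $\Delta^1_3$ real recursive in a $\Pi^1_2$ singleton?
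\end{question}

\begin{question}
Does $\bS^1_{n+1}$-uniformization suffice to turn a $\bS^1_{n+1}$ Hamel basis with no perfect subset into a $\bP^1_n$ Hamel basis?
\end{question}

\end{document}
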